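# Localization to all orders in disorder-free traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interacting particles on a chain with a constant tilt and a harmonic binding of curvature $A$. A strong trap conserves the quadrupole moment and is expected to relax subdiffusively, at a rate given by a power of $J/A$, where $J$ is the coupling. We prove that this relaxation is absent to all orders in $J/A$. For almost every position of the trap centre, any given spin of the Heisenberg chain stays frozen up to times $\exp[c\ln^{3/2}(A/J)]$, for all initial states and all chain lengths. Away from the centre, freezing to all orders holds for every position of the trap. The mechanism is a second-order energy shift built from the reciprocals of the local tilts. It also freezes spinful fermions in a spin-dependent trap. For a fixed nonresonant curvature we prove that the melted region grows at most as $t^{1/4}$. Two explicit resonances show that the size of the local tilt alone does not determine the lifetime.

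## 1. Introduction

Anderson showed that disorder can stop transport [1], and many-body localization (MBL) extends this idea to interacting particles [2]. A tilted lattice is the simplest candidate for similar behaviour without disorder. Such Stark MBL was proposed on numerical grounds [3,4], and long-lived memory was then observed in experiments [5,6].

Yao, Chanda and Zakrzewski [7,8] studied the effect of a harmonic potential. Their simulations of about fifty sites show a melted centre and frozen wings. They explained this by a local tilt: a region localizes when the slope of the potential there exceeds the Stark threshold. They also remarked that a very strong trap should relax slowly, but found no sign of it at the accessible times.

Relaxation is expected because a strong polynomial potential only enforces the conservation of a few multipole moments. This fragments the Hilbert space [9,10], but moment-conserving moves of sufficient range generically restore subdiffusive transport [11,12]. Bertoni et al. [13] stressed that exponentially many configurations remain degenerate in any polynomial potential. They argued that this obstructs a perturbative construction of local integrals of motion.

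The rigorous localization results for Stark chains that we know of concern a fixed number of particles [14,15]. A symmetry argument excludes localization at infinite times in a class of finite tilted chains [16]. At positive density, one may ask for localization to all orders of perturbation theory, or asymptotic localization [17]. The result closest to ours is that of De Roeck, Huveneers, Meeus and Prośniak [18]. For disorder strength $h$ they construct quantities conserved up to times $\exp[c(\ln h)^{2-\epsilon}]$. Their argument, like the propagation bounds of [19], uses nonresonance of the unperturbed energies. In a harmonic trap these energies are exactly degenerate.

The aim of this work is to show that the hopping itself removes the degeneracies. The energy shift responsible is well known for a single particle [20]. Our observation is that it separates *all* local many-body configurations, and does so before any resonant move can act. This gives a proof of freezing in the Hamiltonians of [8], for every initial state and uniformly in the system size.

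Section 2 gives a criterion for the Heisenberg chain in an arbitrary potential and verifies it for a strong harmonic trap. Section 3 treats spinful fermions. Section 4 turns to the wings of a weak trap and to resonances, and Section 5 concludes.

## 2. Heisenberg spin chain in a strong trap

### 2.1 Local tilts and their reciprocals

Consider an open chain of any length $L$ with
$$
H=J\sum_l \vec S_l\cdot\vec S_{l+1}+\sum_l V_lS^z_l,\qquad J>0. \tag{1}
$$
After the Jordan–Wigner transformation $n_l=S^z_l+\frac12$, and up to a constant, $H=V+J(T+W)$, where
$$
V=\sum_lV_ln_l,\qquad T=\tfrac12\sum_l(c_l^\dagger c_{l+1}+{\rm h.c.}),\qquad W=\sum_l(n_l-\tfrac12)(n_{l+1}-\tfrac12).
$$
We write $O(t)=e^{iHt}Oe^{-iHt}$. The norm is the operator norm, so the bounds below hold for all states. Constants $C,c>0$ may change from line to line and never depend on $L$ or $t$.

Fix a site $l$ and an integer $R\ge1$. Let $\Lambda$ be the window of sites within distance $R$ of $l$, and let $M\ge2$ be their number. The local tilt on the bond $(b,b+1)$ is $F_b=V_{b+1}-V_b$. We assume that $F_b\ne0$ and $F_b+F_{b+1}\ne0$ inside $\Lambda$, and define
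$$
K=\frac14\sum_{(b,b+1)\subset\Lambda}\frac{n_{b+1}-n_b}{F_b}. \tag{2}
$$
As we shall see, $J^2K$ is the second-order energy shift.

Consider pairs of distinct configurations $\sigma,\sigma'$ on $\Lambda$ with equal particle numbers. Let $g_0$ be the smallest *nonzero* value of $|V(\sigma)-V(\sigma')|$, and let $g_2$ be the smallest value of $|K(\sigma)-K(\sigma')|$. Exact degeneracies of $V$ are allowed. Put
$$
\varepsilon=2\cdot10^{11}\,\frac{M^4J}{g_0^2\,g_2}. \tag{3}
$$
The numerical constant is not optimized.

**Theorem 1.** *Suppose that $g_2>0$ and $\varepsilon\le1$. Then for all $t$:*

*(a) $\ \|n_l(t)-n_l\|\le\varepsilon+2J|t|\,\varepsilon^{R/12}$.*

*Moreover, for every integer $m\ge1$ with $36m+1<R$, and with an absolute constant $C$:*

*(b) If $O$ conserves the particle number, has $\|O\|\le1$ and is supported within distance $1$ of $l$, then $O(t)$ is within $C(1+J|t|)^2\varepsilon^{m+1}$ of an operator supported within distance $36m+1$ of $l$.*

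*(c) A state that is initially a product across the bond $(l,l+1)$ stays within $C(1+J|t|)^3\varepsilon^{m+1}$ of a state of Schmidt rank at most $e^{Cm}$ across that bond.*

Part (b) is a logarithmic light cone. Part (c) bounds the logarithm of the bond dimension needed for a fixed accuracy by a multiple of $1+\ln(1+J|t|)/\ln(1/\varepsilon)$. For small $\varepsilon$ and large $R$, both are effective up to times $\varepsilon^{-cR}/J$.

### 2.2 Removing the off-diagonal terms

We use a Schrieffer–Wolff transformation [21] three times. All operators in this subsection act on $\Lambda$ and conserve the particle number. Let $\mathcal L(d)$ be the span of operators supported on intervals with at most $d$ bonds. Then
$$
[\mathcal L(d),\mathcal L(d')]\subset\mathcal L(d+d').
$$
For a power series $Y=\sum_nY_nz^n$ we use the submultiplicative norm $\|Y\|_\rho=\sum_n\|Y_n\|\rho^n$.

**Lemma.** *Fix a set of diagonal operators containing the particle number, and let $\mathcal A$ be the algebra commuting with them. Let $G$ be a real diagonal operator that is a sum of on-site and nearest-neighbour terms. Suppose that, within each joint eigenspace of the fixed operators, distinct values of $G$ differ by at least $g$.*

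*Let $Y=\sum_{n\ge1}Y_nz^n$ with $Y_n\in\mathcal A\cap\mathcal L(an)$ and $\|Y\|_\rho\le g/100$. Then there are series $S,Z$ without constant terms such that*
$$
e^S(G+Y)e^{-S}=G+Z,\qquad[G,Z]=0,\qquad\|S\|_\rho\le\tfrac1{25},\qquad\|Z\|_\rho\le2\|Y\|_\rho,
$$
*and $S_n,Z_n\in\mathcal A\cap\mathcal L(a'n)$. Here $a'=a$ if $G$ is on-site, and $a'=a+4$ otherwise.*

*Proof.* Let $PX$ be the time average of $e^{iuG}Xe^{-iuG}$. It retains the matrix elements with $G(\sigma)=G(\sigma')$, and $\|P\|\le1$.

We invert the commutator with $G$ by a standard Fourier representation [22]. Let $\psi(\omega)=\omega$ for $|\omega|\le1$ and $\psi(\omega)=1/\omega$ otherwise. Write $\psi(\omega)=\int\varphi(u)e^{i\omega u}du$. The Cauchy–Schwarz inequality and Plancherel's theorem give
$$
\|\varphi\|_1^2\le\tfrac12\big(\|\psi\|_2^2+\|\psi'\|_2^2\big)=\tfrac83.
$$
Define
$$
\mathcal IX=\frac1g\int\varphi(u)\,e^{iuG/g}Xe^{-iuG/g}\,du .
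$$
Then $\|\mathcal I\|\le2/g$ and $P\mathcal I=0$. For $X\in\mathcal A$ we have $[\mathcal IX,G]=-(1-P)X$. Both $P$ and $\mathcal I$ preserve $\mathcal A$. Since the terms of $G$ commute, both maps extend a support by at most one site at each end. They do not extend it if $G$ is on-site.

We look for $S=\mathcal IX$, where $X$ solves
$$
X=Y+\sum_{k\ge1}{\rm ad}_S^k\left(\frac{Y}{k!}-\frac{(1-P)X}{(k+1)!}\right). \tag{4}
$$
Expanding the conjugation then gives
$$
e^S(G+Y)e^{-S}=G-(1-P)X+X=G+PX,
$$
so we may take $Z=PX$.

Put $y=\|Y\|_\rho$. Consider the ball $\|X\|_\rho\le2y$ of series in $\mathcal A$ without constant term. There $\|S\|_\rho\le1/25$ and $\|{\rm ad}_S\|\le s:=0.08$. The sum in (4) has norm at most $3y(e^s-1)\le y$. Its Lipschitz constant in $X$ is at most
$$
(12y/g)e^s+e^s-1<\tfrac14.
$$
The contraction principle gives a solution with the stated bounds.

Equation (4) expresses $X_n$ through $Y_n$ and coefficients of lower order. If $G$ is on-site, induction gives $X_n\in\mathcal L(an)$. Otherwise, assume $X_j\in\mathcal L(a'j-4)$ for $j<n$. Then $S_j$, $(1-P)X_j$ and $Y_j$ lie in $\mathcal L(a'j-2)$. Each commutator in (4) has at least two such factors, and $Y_n\in\mathcal L(a'n-4)$. Hence $X_n\in\mathcal L(a'n-4)$, and the range bounds follow. ∎

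*Proof of Theorem 1.* Restrict $V,T,W$ to $\Lambda$ and consider $H_\Lambda(z)=V+z(T+W)$. We use the generous bound $\|T+W\|\le3M$.

*Step 1.* Apply the Lemma with $G=V$, $Y=z(T+W)$, $a=1$ and $\rho_1=g_0/(300M)$. Since $F_b\neq0$, we have $PT=0$. Thus $Z_1=W$, and (4) gives
$$
Z_2=P[S_1,W]+\tfrac12P[S_1,T],\qquad S_1=\mathcal IT.
$$
The first term vanishes because $[S_1,W]$ moves one particle across one bond.

The commutator $[S_1,T]$ is quadratic in the fermions. It consists of on-site terms and hops by two sites. The hops are removed by $P$, since $F_b+F_{b+1}\ne0$. The remaining coefficient of $n_x$ in $Z_2$ is $\frac14\sum_{x'}(V_x-V_{x'})^{-1}$, summed over the neighbours of $x$ in $\Lambda$. Therefore $Z_2=K$. The Hamiltonian has become
$$
V+z(W+Y'),\qquad Y'=zK+O(z^2),
$$
where $Y'$ commutes with $V$, $Y'_n\in\mathcal L(n+1)\subset\mathcal L(2n)$, and $\|Y'\|_{\rho_1}\le6M$.

*Step 2.* Add $V$ to the fixed operators and take $G=W$, for which $g=\frac12$. For $\rho_2=\rho_1/(1200M)$ we have $\|Y'\|_{\rho_2}\le1/200$, so the Lemma applies with $a'=6$. As $K$ commutes with $W$, it is unchanged. We obtain
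$$
V+zW+z^2(K+Y'').
$$
Here $Y''$ commutes with $V$ and $W$ and has no constant term. It satisfies $Y''_n\in\mathcal L(6n+6)\subset\mathcal L(12n)$ and $\|Y''\|_{\rho_2}\le1/(100\rho_2)$.

*Step 3.* Add $W$ to the fixed operators and take $G=K$, which is on-site. Put $\rho=g_2\rho_2^2$. Since $g_2\le2\|K\|\le1/(100\rho_2)$, we have $\rho\le\rho_2$. Hence $\|Y''\|_\rho\le g_2/100$, and the Lemma applies with $a'=12$. Its output $Z''$ commutes with $K$ and with the particle number. Because $g_2>0$, it is diagonal.

Let $U(z)$ be the product of the three exponentials. We have shown that
$$
UH_\Lambda U^{-1}=D:=V+zW+z^2(K+Z''), \tag{5}
$$
with $D$ diagonal, $Z''_n\in\mathcal L(12n)$ and $\|Z''\|_\rho\le g_2/50$. Definition (3) ensures that $J/\rho\le\varepsilon$.

Now conjugate an operator $O$, supported on an interval, by $U$ or $U^{-1}$. The term of order $z^n$ is supported within distance $12n$ of that interval. The terms with $n\ge1$ have total $\rho$-norm at most $(e^{6/25}-1)\|O\|\le\|O\|/3$. Consequently, at $z=J$,
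$$
\text{the terms of order }n\ge k\ge1\text{ have total norm at most }\ \varepsilon^k\|O\|/3. \tag{6}
$$

*Part (a).* Put $\tau=U^{-1}(n_l-\frac12)U$ at $z=J$. It commutes with $H_\Lambda$ and lies within $\varepsilon/6$ of $n_l-\frac12$. Let $h_\partial$ be the sum of the at most two bond terms joining $\Lambda$ to the rest of the chain, so that $\|h_\partial\|\le4J$. Terms of $\tau$ with $12n<R$ commute with $h_\partial$. By (6),
$$
\|[H,\tau]\|=\|[h_\partial,\tau]\|\le\tfrac43J\varepsilon^{R/12}.
$$
Integration in time proves (a).

*Part (b).* The evolution in the window is
$$
O_\Lambda(t)=U^{-1}e^{iDt}\,UOU^{-1}\,e^{-iDt}U.
$$
For real $z$, the entries of $D$ are eigenvalues of a Hermitian operator. The coefficients of $D$ are therefore real. Taking real diagonal parts, we may also choose their local terms real and diagonal.

Truncate $Z''$ and both conjugations at order $m$. The discarded part of $D$ has norm at most $J^2g_2\varepsilon^{m+1}/50\le J\varepsilon^{m+1}$. Together with (6), this bounds the total error by $C(1+J|t|)\varepsilon^{m+1}$.

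Each truncated conjugation extends the support by at most $12m$ on each side. So does the truncated evolution, whose terms commute. The approximation is thus supported within distance $36m+1<R$ of $l$, and it commutes with $h_\partial$. Duhamel's inequality,
$$
\|O(t)-O_\Lambda(t)\|\le\Big|\int_0^t\|[h_\partial,O_\Lambda(u)]\|\,du\Big|,
$$
completes the proof of (b).

*Part (c).* Let $h$ be the term of $H$ on the bond $(l,l+1)$. The unitary $\mathcal V(t)=e^{i(H-h)t}e^{-iHt}$ satisfies $i\dot{\mathcal V}=\mathcal V\,h(t)$. Replace $h(t)$ by the Hermitian part of its approximation from (b). This changes $\mathcal V(t)$ by at most $C(1+J|t|)^3\varepsilon^{m+1}$ and gives a unitary on at most $72m+3$ sites. The remaining factor $e^{-i(H-h)t}$ is a product across the bond and preserves the Schmidt rank. ∎

### 2.3 The harmonic potential

The potential $Fl+Al^2/2$ of [8], with $A>0$, equals up to a constant
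$$
V_l=\frac A2(l+\theta)^2,\qquad\theta=F/A. \tag{7}
$$
Let $\ell=|l+\theta|$ be the distance of the site from the trap centre, and put $\lambda=\ln(A/J)$.

In the interior of the window, (2) shifts the energy of a particle by $J^2/[A(4\ell^2-1)]$. This is the leading correction in the Mathieu spectrum [20], and it is not a polynomial in the position. For example, the move $\{0,4,5\}\leftrightarrow\{1,2,6\}$ conserves both the dipole and the quadrupole moment. It needs four hops, but is detuned already at second order. The next theorem deals with all such moves together.

**Theorem 2.** *For the potential (7), Theorem 1 applies with $\varepsilon\le(J/A)^{1/2}$ in each of the following cases.*

*(i) The offset $\theta$ lies outside a fixed set of measure zero, and $R^2+R\ln(2+\ell)\le c\lambda$. Here $c>0$ depends only on $\theta$.*

*(ii) The offset $\theta$ is arbitrary, $R\ge2$, $\sqrt R\ln R\le c\ln\ell$ and $\sqrt R\ln\ell\le c\lambda$. Here $c>0$ is an absolute constant.*

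*In particular, in both cases,*
$$
\|S^z_l(t)-S_l^z\|\le(J/A)^{1/2}+2J|t|\,(J/A)^{R/24}. \tag{8}
$$

At a fixed site, (i) allows $R$ of order $\sqrt\lambda$. The spin is then frozen up to $Jt=\exp(c\lambda^{3/2})$.

Case (ii) includes the pure trap $F=0$. It gives freezing beyond every power of $A/J$ whenever $\ell\to\infty$ and $\ln\ell=o(\lambda)$. At $\ln\ell\approx\sqrt{\lambda\ln\lambda}$ the time reaches $\exp(c\lambda^2/\ln\lambda)$. Some restriction near the centre is needed in this argument, because for $F=0$ the mirror sites $\pm l$ remain degenerate [20].

*Proof.* Let $\delta=\sigma-\sigma'\ne0$, so that $\sum_x\delta_x=0$. Then
$$
K(\sigma)-K(\sigma')=\frac f{4A},\qquad f=\sum_b\frac{m_b}{b+\theta+\frac12},\qquad m_b=\delta_{b+1}-\delta_b. \tag{9}
$$
The $m_b$ do not all vanish, since a constant $\delta$ with zero sum is zero. We shall use only that they are integers, not all zero, with $|m_b|\le m_*$. Here $m_*=2$. We pad the list with zeros so that it has $2R$ entries, even near an end of the chain.

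*Case (i).* Write
$$
f=\frac{2\,Q(2\theta)}{\prod_b(2\theta+2b+1)}.
$$
The polynomial $Q$ has integer coefficients and degree below $2R$. It is nonzero because the poles in (9) are distinct. For given $l$ and $R$ there are at most $(2m_*+1)^{2R}$ such polynomials. Put
$$
\eta_{l,R}=(2+|l|)^{-2}(2m_*+1)^{-3R}.
$$
The set of real points within distance $\kappa\eta_{l,R}$ of a root of one of these polynomials, for some $l$ and $R$, has measure at most
$$
\sum_{l,R}4R\,\kappa\,\eta_{l,R}(2m_*+1)^{2R}\le C\kappa.
$$
For almost every $\theta$, therefore, there is $\kappa\in(0,1]$ such that $2\theta$ avoids this set. The leading coefficient of $Q$ has modulus at least one, so $|Q(2\theta)|\ge(\kappa\eta_{l,R})^{2R}$. The denominator of $f$ has modulus at most $(2\ell+2R+1)^{2R}$. Hence
$$
Ag_2\ge\exp\big[-C\big(R^2+R\ln(2+\ell)\big)\big].
$$

Differences of $V$ have the form $A(\theta p+q/2)$, with integers $p,q$ and $|p|\le CR^2$. For almost every $\theta$ we have $|\theta p+q/2|\ge c/p^2$ for all $p\ne0$ and all $q$. Thus $g_0\ge cA/R^4$. The assumptions on $F_b$ hold because $\theta$ is irrational. Equation (3) now gives
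$$
\varepsilon\le(J/A)\exp\big[C\big(R^2+R\ln(2+\ell)\big)\big],
$$
which proves (i).

*Case (ii).* By reflection we may take $l+\theta=\ell$. For small $c$ the hypothesis implies $\ell\ge CR^3$, so all local tilts in $\Lambda$ are positive. In coordinates centred at $l$, differences of $V$ equal $A(\ell p+q/2)$, with integers $p,q$ and $|q|\le CR^3$. It follows that $g_0\ge A/2$.

Start the sum (9) at its first nonzero term. Then
$$
f=\sum_{j=0}^{n-1}\frac{m_j}{y+j}=\int_0^1x^{y-1}\mu(x)\,dx,\qquad\mu(x)=\sum_jm_jx^j,
$$
where $n=2R$, $m_0\ne0$ and $\ell/2\le y\le2\ell$.

We use a theorem of Borwein, Erdélyi and Kós [23]. It states that a polynomial $\sum_{j\le n}a_jx^j$ with $|a_j|\le1$ and $a_0\ne0$ vanishes at $x=1$ to order at most $C\sqrt{n(1-\ln|a_0|)}$, with $C$ absolute. Applied to $\mu/m_*$, it gives
$$
\mu(x)=\sum_{i\ge k}e_i(1-x)^i,\qquad e_k\ne0,\qquad k\le C\sqrt R.
$$
The $e_i$ are integers with $|e_i|\le m_*\binom n{i+1}$. The beta integral yields
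$$
f=\sum_{i\ge k}\frac{e_i\,i!}{y(y+1)\cdots(y+i)}.
$$
For small $c$ the hypothesis ensures $y\ge4m_*n^{k+2}$. Multiply the last sum by $y(y+1)\cdots(y+k)$. Its first term then has modulus at least one, while the others add up to at most
$$
m_*\sum_{i>k}n^{i+1}y^{k-i}\le\frac{2m_*n^{k+2}}y\le\frac12.
$$
Thus $|f|\ge\frac12(2y)^{-k-1}$ and $\varepsilon\le(J/A)\,\ell^{C\sqrt R}$. This proves (ii). ∎

The mechanism extends to other traps. Let $V_l=A\,p(l+\theta)$, where $p$ is a rational polynomial of degree at least two and $\theta$ is transcendental. Put $r(y)=p(y+1)-p(y)$. The functions $1/r(y+b)$ are linearly independent: in any nontrivial combination, a pole with the largest real part occurs in only one term. Hence $g_2>0$ in every window and $\varepsilon\propto J/A$, so each spin is frozen to all orders.

A linear potential is the exception. There (2) telescopes to the two ends of the window, and $g_2=0$ for $M\ge4$.

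## 3. Spinful fermions in a spin-dependent trap

The simulations in [8] suggest that the Hubbard chain localizes better when its two components feel different curvatures. We take, as there, $U=J$:
$$
H=-J\sum_{l,s}(c^\dagger_{ls}c_{l+1,s}+{\rm h.c.})+J\sum_ln_{l\uparrow}n_{l\downarrow}+\sum_{l,s}\frac{a_sA}2(l+\theta)^2n_{ls}. \tag{10}
$$
Let $a_\uparrow\ne a_\downarrow$ be positive integers. This covers every positive rational ratio of curvatures other than one.

**Theorem 3.** *For (10), the bound (8) holds for both $n_{l\uparrow}$ and $n_{l\downarrow}$ under either hypothesis of Theorem 2. So do parts (b) and (c) of Theorem 1, with $\varepsilon=(J/A)^{1/2}$. The constants may depend on $a_\uparrow,a_\downarrow$.*

*Proof.* Both particle numbers are conserved, and we include both among the fixed operators. The proof of Theorem 1 used the following properties:

- $T$ is a nearest-neighbour hopping, quadratic in the fermions;
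- $W$ is a diagonal sum of on-site and nearest-neighbour terms, whose distinct values differ by at least $\frac12$;
- $\|T+W\|\le3M$ and $\|h_\partial\|\le4J$.

All of them hold for (10), now with $K=\sum_{b,s}(n_{b+1,s}-n_{bs})/F_{bs}$.

Differences of $V$ have the same form as before. Differences of $K$ equal $f/(a_\uparrow a_\downarrow A)$, with $f$ as in (9) and
$$
m_b=d_{b+1}-d_b,\qquad d=a_\downarrow\delta_\uparrow+a_\uparrow\delta_\downarrow.
$$
These are integers bounded by $m_*=2(a_\uparrow+a_\downarrow)$. If they all vanish, then $d$ is constant with zero sum, so $d=0$. As $\delta_s$ takes the values $0,\pm1$ and $a_\uparrow\ne a_\downarrow$, this forces $\delta_\uparrow=\delta_\downarrow=0$. The proof of Theorem 2 therefore applies. ∎

For equal curvatures, $K$ does not distinguish $|\!\uparrow\downarrow\rangle$ from $|\!\downarrow\uparrow\rangle$, and the criterion fails. This agrees with the role attributed to the spin symmetry in [8].

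## 4. Wings of a weak trap

### 4.1 Fixed curvature

We return to (1) with the potential (7). We now keep $A/J$ fixed, possibly small, and make the local tilt $A\ell$ large by moving outwards.

**Theorem 4.** *Suppose that $A>0$ and*
$$
A/J\notin\{\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,1,\tfrac32,2\}.
$$
*There is a constant $C$, depending only on $A/J$, such that for all $\theta$, all $t$ and every site with $\ell>0$,*
$$
\|S^z_l(t)-S^z_l\|\le\frac C\ell+\frac{CJ|t|}{\ell^4}.
$$

The spins that have changed by a given amount thus lie within a distance of order $(1+J|t|)^{1/4}$ from the centre. The curvatures $A/J=0.2$ and $0.4$ simulated in [8] satisfy the hypothesis.

*Proof.* We may assume that $\ell$ is large, since otherwise the bound is trivial. Take $R=19$, measure $x$ from $l$, and put $z=1/(l+\theta)$. Up to a multiple of the particle number,
$$
H_\Lambda=z^{-1}\big[A\mathcal D+z(B+JT)\big],\qquad\mathcal D=\sum_xxn_x,\qquad B=\frac A2\sum_xx^2n_x+JW.
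$$
There are finitely many window shapes. The gaps and radii used below thus depend only on $A$ and $J$.

Apply the Lemma with $G=A\mathcal D$. The bracket becomes $A\mathcal D+zB+\sum_{n\ge2}z^nZ_n$, with $Z_n\in\mathcal L(n)$.

Split $T=T_++T_-$ into right and left hops. By (4), $Z_n$ is a combination of nested commutators of $n$ factors $B,T_+,T_-$, with equally many $T_+$ and $T_-$. Commutators without $B$ are quadratic and conserve $\mathcal D$, so they are diagonal. In particular, $Z_2$ is diagonal.

An off-diagonal element of $Z_3$ or $Z_4$ must therefore describe one right hop across a bond $b$ and one left hop across a bond $b'$. The range bound gives $1\le|b-b'|\le3$. Such a move changes $B$ by
$$
A(b-b')+Jw/2,\qquad w\in\mathbb Z,\quad|w|\le4.
$$
The hypothesis makes this nonzero.

Now fix $\mathcal D$ as well, and apply the Lemma with $G=B$ and $Y=\sum_{n\ge1}z^nZ_{n+1}$. Equation (4) gives
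$$
X_1=Z_2,\qquad S_1=0,\qquad X_2=Z_3,\qquad X_3=Z_4+[S_2,Z_2].
$$
The operators $PZ_3$ and $PZ_4$ are diagonal by the preceding paragraph. Also $P[S_2,Z_2]=[PS_2,Z_2]=0$. The transformed $H_\Lambda$ is therefore diagonal up to $O(Jz^4)$.

Let $U$ be the product of the two transformations and put $\tau=U^{-1}S_l^zU$. Then $\tau=S^z_l+O(z)$ and $[H_\Lambda,\tau]=O(Jz^4)$. The term of $\tau$ of order $n$ is supported within distance $6n$ of $l$. Since $R>18$, we also have $[h_\partial,\tau]=O(Jz^4)$. Integration in time proves the theorem. ∎

### 4.2 Resonances at a large local tilt

Both the dependence on $A$ and an exceptional set are necessary in Theorem 4. We show this using the familiar pair hopping of tilted chains [5,24]. Other resonant oscillations in Stark chains are studied in [25].

Take $V_x=Fx+Ax^2/2$ with $F/J$ sufficiently large, and let the site $x=0$ be at least nine sites from both ends. We label configurations by the positions of their up spins.

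**Proposition 5.** *Consider either of the following situations:*

*(a) the initial configuration is $\alpha=\{-1,0,3\}$;*

*(b) $A=J/2$ and the initial configuration is $\alpha=\{0,3\}$.*

*Then, with absolute implied constants,*
$$
\langle S_0^z(t)\rangle=\frac12\cos^2\!\Big(\frac{\sqrt2\,J^3t}{4F^2}\Big)+O\Big(\frac JF+\frac{J^4|t|}{F^3}\Big),
$$
*with an additional error $O(|At|)$ in case (a).*

*Proof.* In case (a), set $A=0$ for the moment. Let $E$ be the diagonal part of $H$, measured from its value at $\alpha$. For configurations a few hops away, $E=F\,\Delta\mathcal D+e$, where $e=O(J)$ is a multiple of $J/4$.

Apart from $\alpha$, only one configuration of zero energy lies two hops from $\alpha$. It is $\beta=\{-1,1,2\}$ in case (a) and $\beta=\{1,2\}$ in case (b). The same holds with $\alpha$ and $\beta$ interchanged.

Let $\Pi$ project on $E=0$. For $\sigma\in\{\alpha,\beta\}$ define
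$$
\psi_0=|\sigma\rangle,\qquad\psi_j=-\frac{1-\Pi}E\,JT\psi_{j-1}\quad(j=1,2,3).
$$
Then $\psi_1=O(J/F)$. For a single hop,
$$
1/E=\pm1/F-e/F^2+O(J^2/F^3).
$$
In the dipole-conserving part of $JT\psi_1$, the terms of order $1/F$ add up to $(J^2/F)[T_+,T_-]|\sigma\rangle$. This vanishes, because the commutator is proportional to the difference of the occupations of the two end sites. That part of $JT\psi_1$ is therefore $O(J^3/F^2)$, while the rest is $O(J^2/F)$. It follows that $\psi_2=O(J^2/F^2)$.

An odd number of hops always changes $\mathcal D$. Hence $\psi_3=O(J^3/F^3)$ and
$$
H\sum_{j=0}^3\psi_j=\Pi JT\psi_1+JT\psi_3=h|\sigma\rangle+O(J^4/F^3).
$$
Here $h$ acts on the span of $\alpha$ and $\beta$. Its element $h_{\sigma'\sigma}$ is $J^2/(4F^2)$ times the sum of $e$ over the configurations one hop from both $\sigma$ and $\sigma'$. These are listed below.

| Case | Neighbours of $\alpha$ only | Common neighbours | Neighbours of $\beta$ only |
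|---|---|---|---|
| (a) | $\{-2,0,3\}:-J$; $\ \{-1,0,4\}:0$ | $\{-1,1,3\}:-J$; $\ \{-1,0,2\}:0$ | $\{-2,1,2\}:0$; $\ \{0,1,2\}:J$ |
| (b) | $\{-1,3\}:J/4$; $\ \{0,4\}:7J/4$ | $\{1,3\}:J/4$; $\ \{0,2\}:-5J/4$ | none |

In the two cases we find, respectively,
$$
h=\frac{J^3}{4F^2}\begin{pmatrix}-2&-1\\-1&0\end{pmatrix},\qquad h=\frac{J^3}{4F^2}\begin{pmatrix}1&-1\\-1&-1\end{pmatrix}.
$$
Both give the transition probability $\frac12\sin^2[\sqrt2J^3t/(4F^2)]$. The spin at $x=0$ is up in $\alpha$ and down in $\beta$.

The map $\Psi|\sigma\rangle=\sum_j\psi_j$ differs from the inclusion by $O(J/F)$, and $H\Psi-\Psi h=O(J^4/F^3)$. Restoring $A$ in case (a) adds $O(|A|)$ to this residual, because $\Psi$ involves only a fixed finite set of configurations. Duhamel's formula gives the claim. ∎

Suppose that $|A|\ll J^3/F^2$, or that $A=J/2$. Then the spin loses its polarization at $t=\sqrt2\pi F^2/J^3$, however large the local tilt is. Case (b) is a spin-chain analogue of the bosonic resonance $A=U$ discussed in [8].

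These examples concern particular initial states and do not contradict the Néel-state data of [8]. They show that no threshold on the local tilt can guarantee permanent freezing for all states.

## 5. Conclusions

We have proved that a strong harmonic trap freezes an interacting chain to all orders in the coupling, at any density and uniformly in its length. The degeneracies left by quadrupole conservation are removed by a second-order shift. What controls this shift is the absence of small integer relations among the reciprocal local tilts. The same argument gives a logarithmic light cone over these times, and it applies to polynomial traps and to spinful fermions with unequal curvatures.

The results also refine the local tilt picture. At the same large local tilt $F_{\rm loc}$, the lifetime depends on the curvature:

- for a very small curvature, some spins change after a time of order $F_{\rm loc}^2/J^3$;
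- for a fixed nonresonant curvature, no spin changes appreciably before a time of order $F_{\rm loc}^4/J^5$;
- in the strong traps of Theorem 2, the lifetime exceeds every power of $F_{\rm loc}/J$.

These are asymptotic statements with large constants. The all-orders result requires $A\gg J$ and $\ln\ell\ll\ln(A/J)$. For the weak traps simulated in [8] we prove only the $\ell^4$ bound, and whether their wings are frozen to all orders in $1/\ell$ remains open. We make no claim about infinite times, about thermalization of the trap centre, or about bosons.
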